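\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\Db}{\bar D}
\newcommand{\nb}{\bar\nabla}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\begin{document}

\begin{center}
{\large\bf INTEGRABLE EXTENSIONS OF THE N=2 SUPERSYMMETRIC KdV HIERARCHY
ASSOCIATED WITH THE $sl(2|1)$ SUBALGEBRAS OF A LIE SUPERALGEBRA}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct an extension of the $N=2$, $a=4$ KdV hierarchy for every
nondegenerate embedding of $sl(2|1)$, with diagonalizable Cartan
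subalgebra, into a Lie superalgebra with an invariant form. The flows are
local, polynomial and supersymmetric. We prove to all orders that they
commute and are Hamiltonian with a constant Hamiltonian operator. The two
systems of Popowicz correspond to $osp(2|4)$ and $osp(4|2)$. They extend to
an orthosymplectic series of arbitrary rank, whose recursion relation we
compute. His fermionic system has a one-parameter deformation, based on
$D(2,1;\alpha)$, and a second infinite series of conserved charges. The
superalgebras $G(3)$ and $F(4)$ give exceptional systems with five and six
unconstrained superfermions.
\end{abstract}

\section{Introduction}

Three integrable $N=2$ supersymmetric versions of the Korteweg--de Vries
(KdV) equation are associated with the $N=2$ superconformal algebra. They
are labelled by $a=-2,1,4$ \cite{LM}. The case $a=4$ is special: its Lax
operator has two different square roots, and its hierarchy has a flow of
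every order and the constant Hamiltonian operator $\partial$ \cite{OP}. It is
natural to ask which superfields can be coupled to this equation without
losing these flows.

The known answers were mostly found by modifying a pseudodifferential Lax
operator. Chiral superfields were added in \cite{IK}, matrix superfields in
\cite{KS}, and general superfields, to a chirality preserving operator, in
\cite{KPP}. Popowicz \cite{P} modified one of the two roots. He obtained one
system with two additional superbosons and one with two superfermions, and
gave their lowest flows and charges and a Hamiltonian operator.

There is also an algebraic approach, going back to Drinfeld and Sokolov
\cite{DS}. In $N=1$ superspace it has been developed for general
superalgebras \cite{DG,CS}. In $N=2$ superspace there are two odd Lax
operators, subject to constraints which the flows must preserve without
becoming nonlocal. This was achieved for $sl(2|2)$ in \cite{DM}. The series
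$sl(2k+n|2k+m)$ was treated in \cite{DSo,DLS}.

In this paper we give an $N=2$ construction for a general superalgebra $\g$
containing $sl(2|1)$ (Theorem 1). It applies to every basic classical
simple Lie superalgebra with nonzero odd part, except $osp(1|2n)$. We then
single out a class of embeddings whose additional fields are unconstrained
superfields of weight $1/2$, as in \cite{P}. Among the basic superalgebras
this class consists of an orthosymplectic series, $D(2,1;\alpha)$, $G(3)$ and
$F(4)$ (Theorem 2). For the first two families we compute the recursion
relation and the second flow. Finally we recover the systems of \cite{P},
deform the fermionic one, and find its additional charges. To our
knowledge the general construction, the deformation and the exceptional
systems are new.

Several ingredients are borrowed. The dressing argument is that of
\cite{DS}. Pairs of odd Lax operators, one of which is constant, occur in
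\cite{DM,DSo}. Our gauge condition generalizes the passage from the $N=2$
Schr\"odinger equation to the $a=4$ equation \cite{KS0}. Root systems and
$sl(2|1)$ decompositions are tabulated in \cite{FSS}. The new step is to let
the nonconstant connection take its values in the image of one odd
generator. This makes locality and both supersymmetries automatic.

\section{Notation}

We work over $\mathbb C$. From $D_j=\partial_{\theta_j}+\theta_j\partial$ we
form $D=\frac12(D_1+iD_2)$ and $\Db=\frac12(D_1-iD_2)$, so that
\[
D^2=\Db^2=0,\qquad D\Db+\Db D=\partial,\qquad
\Delta:=D\Db-\Db D=-iD_1D_2 .
\]
Outside Lax operators, a derivative acts only on the next symbol or
bracket. The integral $\int dx\,F$ is the class of $F$ modulo total
$x$-derivatives, and $\int dX\,F=\int dx\,D\Db F$.

The parity of a superfield with values in a Lie superalgebra is its total
parity. Brackets and bilinear forms obey the sign rule. For example,
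$[\eta X,\eta'Y]=(-1)^{|X||\eta'|}\eta\eta'[X,Y]$ for scalar superfields
$\eta,\eta'$. A flow is an even derivation of the algebra of differential
polynomials which commutes with $\partial$. It is supersymmetric if it
commutes with $D$ and $\Db$.

\section{The $a=4$ hierarchy and $sl(2|1)$}

For a superboson $\phi$, the superconformal Hamiltonian operator is
\[
P_2\xi=D_1D_2\xi_x+2(\phi\xi)_x+D_1\xi\,D_1\phi+D_2\xi\,D_2\phi .
\]
Up to normalization of the times, the $a=4$ hierarchy is \cite{OP}
\begin{equation}\label{a4}
\phi_{t_n}=(iP_2\partial^{-1})^{n-1}\phi_x .
\end{equation}
Its third member, $\phi_{t_3}=-P_2(D_1D_2\phi+2\phi^2)$, is the $a=4$ KdV
equation. The extensions of \cite{P} have the Lax operators
\begin{equation}\label{Lpop}
L_\pm=D_1D_2+\phi+g_2\partial^{-1}D_1D_2\,g_1\pm g_1\partial^{-1}D_1D_2\,g_2 ,
\end{equation}
where $g_1,g_2$ are superfermions for $L_+$ and superbosons for $L_-$.

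We shall replace these operators by connections. Let $\fs=sl(2|1)$, with the
third index odd. We use the even basis elements
\[
e=E_{12},\quad f=E_{21},\quad \Lambda=E_{11}+E_{33},\quad
\Lambda'=E_{22}+E_{33}
\]
and the odd ones $q=E_{13}$, $p=E_{31}$, $r=E_{23}$, $s=E_{32}$. The odd
ones have square zero, and
\begin{gather*}
[p,q]=\Lambda,\quad [r,s]=\Lambda',\quad [p,r]=f,\quad [q,s]=e,\quad
[q,r]=[p,s]=0,\\
[f,q]=r,\quad [e,r]=q,\quad [p,e]=s,\quad [s,f]=p,\quad
[e,f]=\Lambda-\Lambda' .
\end{gather*}
On $e,f,q,p,r,s$ the eigenvalues of $\ad\Lambda$ are $1,-1,0,0,-1,1$, and
those of $\ad\Lambda'$ are $-1,1,-1,1,0,0$. The supertrace form has
$(e,f)=(q,p)=(r,s)=1$ and $(\Lambda,\Lambda')=-1$.

\section{The generalization of the $a=4$ hierarchy}

Let $\g\supset\fs$ be a finite-dimensional Lie superalgebra with an even,
supersymmetric, nondegenerate invariant form which extends that of $\fs$.
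Assume that $\ad\Lambda$ is diagonalizable on $\g$. Then
\[
\g=\fs\oplus\fs^\perp=\g^0\oplus\g',\qquad
\g^0=\ker\ad\Lambda,\quad \g'=[\Lambda,\g],
\]
and we write $X^\perp,X^0,X'$ for the components of $X$. Let $\fz$ be the even
part of the centre of $\g^0$. It contains $\Lambda$.

\subsection*{Fields and Lax operators}

Put $\fm=[q,\g]$. Since $[q,\fm]=0$, this is a subalgebra. Our field is an
odd $\fm$-valued superfield $A$ subject to
\begin{equation}\label{MC}
\Db A+\tfrac12[A,A]=0 .
\end{equation}
More precisely, let $\cA$ be the free supercommutative algebra generated by
the components of $\partial^kA$ and $\partial^kDA$, $k\ge0$. Define $\Db$,
commuting with $\partial$, by (\ref{MC}) and $\Db DA=A_x-D\Db A$. The Jacobi
identity gives $\Db^2A=0$. Hence the relations of Section 2 hold on $\cA$.

The odd Lax operators are
\[
\nabla=D+\ad p,\qquad \nb=\Db+\ad(A+\lambda q).
\]
Both have square zero. They therefore commute with
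\[
\cL=\nabla\nb+\nb\nabla=\partial+\ad(\lambda\Lambda+U),\qquad U=\nabla A .
\]
Write
\[
A=\rho\,r+\sigma\Lambda+\varphi\,q+\omega\,e+W,\qquad W\in\fm\cap\fs^\perp .
\]
The $r$ and $q$ components of (\ref{MC}) are
\begin{equation}\label{con}
\Db\rho=\rho\sigma-\tfrac12([W,W],s),\qquad
\Db\varphi=-\rho\omega-\tfrac12([W,W],p).
\end{equation}
Our phase space is given by $\rho=1$. That is, we pass to $\cB=\cA/I$, where
the ideal $I$ is generated by $\rho-1$ and all its derivatives. In $\cB$
equations (\ref{con}) eliminate $\sigma$ and $\omega$, and leave $\varphi$
unconstrained. Thus $\cB$ is freely generated by
\begin{equation}\label{free}
\Phi=\varphi+D\sigma,\qquad \psi=\Db\varphi,\qquad W
\end{equation}
and their derivatives with respect to $D$ and $\partial$.

\subsection*{Flows}

There are unique even series $T=\sum_{k\ge1}T_k\lambda^{-k}$ and
$Z=\sum_{k\ge0}Z_k\lambda^{-k}$, with values in $\g'$ and $\g^0$ respectively,
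such that
\begin{equation}\label{dress}
\partial+\lambda\Lambda+U=e^{\ad T}(\partial+\lambda\Lambda+Z).
\end{equation}
Indeed, the coefficient of $\lambda^{-k}$ expresses $Z_k+[T_{k+1},\Lambda]$
through $U$ and earlier coefficients. For $c\in\fz$ put
\[
R=e^{\ad T}c=\sum_{n\ge0}R_n\lambda^{-n},\qquad
\xi_n=(e,R_n),\qquad \chi_n=(q,R_n).
\]
Then $\cL R=0$. Each $R_n$ is a differential polynomial in $U$. It is
homogeneous of weight $n$ if $\partial^kU$ is given weight $k+1$.

For an even scalar $\eta$ let $G(\eta)=\nabla(\eta q)=\eta\Lambda+(D\eta)q$.
For $n\ge0$ we define the flow $\partial_{c,n}$ by
\begin{equation}\label{flow}
A_t=\nb M,\qquad M=(\lambda^nR)_+-G(\xi_{n+1}),
\end{equation}
where $+$ denotes the polynomial part in $\lambda$. For $n\ge1$ we define
the charges
\begin{equation}\label{charge}
H_{c,n}=-\frac1n\int dx\,(\Lambda,R_{n+1}).
\end{equation}
Gradients with respect to the fields (\ref{free}) are defined by
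\[
\delta H=\int dx\,D\big(H_\Phi\,\delta\Phi+H_\psi\,\delta\psi
+(H_W,\delta W)\big).
\]
This determines $H_\Phi$ and $H_\psi$, and determines $H_W\in\fs^\perp$
modulo $\ker\ad q$.

\begin{theorem}
(a) Equations (\ref{flow}) define polynomial supersymmetric flows on $\cB$.
They commute with each other. Each is the compatibility condition of
\[
(D+p)\Psi=0,\qquad(\Db+A+\lambda q)\Psi=0,\qquad(\partial_t+M)\Psi=0 .
\]
(b) The flow $\partial_{c,n}$ has the Hamiltonian form
\begin{equation}\label{ham}
\begin{pmatrix}\Phi\\ \psi\\ W\end{pmatrix}_t=
\begin{pmatrix}0&\partial&0\\ \partial&0&0\\ 0&0&-\ad q\end{pmatrix}
\begin{pmatrix}H_\Phi\\ H_\psi\\ H_W\end{pmatrix},\qquad H=H_{c,n+1}.
\end{equation}
All charges (\ref{charge}) are supersymmetric, conserved and in involution.

\noindent
(c) The flows with $n\ge1$, and $c$ running through a basis of $\fz$ modulo
the centre of $\g$, are linearly independent.

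\noindent
(d) The flows $\partial_{\Lambda,n}$ preserve $W=0$. There they become the
hierarchy (\ref{a4}), with $\varphi=-2i\phi$.
\end{theorem}

We prove (a)--(c) now, and (d) in Section 7. We begin in $\cA$, where the
following uniqueness property is available.

\begin{lemma}
Let $Y$ be a Laurent series in $\lambda^{-1}$ with coefficients in
$\cA\otimes\g$. If $\cL Y=0$ and $Y$ vanishes at $A=0$, then $Y=0$.
\end{lemma}

\begin{proof}
Suppose $Y\ne0$, and let $Y_d$, $d\ge1$, be its part of lowest polynomial
degree. Since $U$ is linear in the generators,
$\partial Y_d+\lambda[\Lambda,Y_d]=0$. The highest power of $\lambda$ shows
that $Y_d'=0$. Then $\partial Y_d=0$, so $Y_d=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of (a)]
The element $c$ commutes with $p,q\in\g^0$. The Lemma, applied to $\nabla R$
and $\nb R$, gives
\[
\nabla R=\nb R=0 .
\]
Pairing these equations with $q$, we find
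\begin{equation}\label{chi}
D\chi_n=(\Lambda,R_n),\qquad \Db\chi_n=0 .
\end{equation}
It also follows that $\nabla M=0$, which together with (\ref{flow}) is the
stated compatibility condition. Next,
$\nb(\lambda^nR)_+=-[q,R_{n+1}]$. Writing $\xi=\xi_{n+1}$ and
$\chi=\chi_{n+1}$, we obtain
\[
A_t=-[q,R_{n+1}]+\xi[\Lambda,A]-(\Db\xi)\Lambda-(\Db D\xi)q .
\]
This expression takes values in $\fm$ and does not contain $\lambda$. It
satisfies $\nb A_t=0$, which is the linearization of (\ref{MC}). So it
defines a supersymmetric flow on $\cA$. Among its components are
\begin{equation}\label{comp}
\begin{gathered}
\rho_t=\xi(1-\rho),\qquad \sigma_t=-\chi-\Db\xi,\qquad
\varphi_t=D\chi-\Db D\xi,\\
W_t=-\big[q,\,R_{n+1}^\perp-\xi[p,W]\big].
\end{gathered}
\end{equation}
By the first of these the flow preserves $I$, and so descends to $\cB$.

Take a second flow and mark its data by tildes. Since
$U_t=\nabla\nb M=\cL M$, differentiation of $\cL\tilde R=0$ gives
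$\cL(\tilde R_t+[M,\tilde R])=0$. By the Lemma, $\tilde R_t=-[M,\tilde R]$.
Put $S=\lambda^nR$ and $\tilde S=\lambda^{\tilde n}\tilde R$. Then
\[
F:=\tilde M_t-M_{\tilde t}+[M,\tilde M]
=-[S_+,\tilde S]_+-[S,\tilde S_+]_++[S_+,\tilde S_+]+G(\eta),
\]
where $\eta=\xi_{\tilde t}-\tilde\xi_t$. The first three terms on the right
add up to $-[S,\tilde S]_+$, which vanishes because $[c,\tilde c]=0$.
The commutator of the two flows thus sends $A$ to $\nb F=\nb G(\eta)$, and
in particular $\rho$ to $\eta\rho$. It preserves $I$, so $\eta\in I$. Hence
it vanishes on $\cB$.
\end{proof}

\begin{proof}[Proof of (b)]
Vary the fields or $\lambda$ in (\ref{dress}). With
$\Theta=(\delta e^T)e^{-T}$ we have
\[
\delta(\lambda\Lambda+U)=e^{\ad T}\delta(\lambda\Lambda+Z)-\cL\Theta .
\]
Pair this with $R$ and use $(R,\cL\Theta)=\partial(R,\Theta)$. Variation of
$\lambda$ gives $H_{c,n}=\int dx\,(c,Z_n)$. Variation of the fields then gives
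\begin{equation}\label{var}
\delta H_{c,n}=\int dx\,(R_n,\delta U)=\int dx\,D(R_n,\delta A).
\end{equation}
On $\rho=1$, equations (\ref{chi}) and (\ref{con}) yield
\begin{gather*}
(R_n,\delta A)=\delta\sigma\,D\chi_n+\chi_n\delta\varphi+\xi_n\delta\omega
+(R_n,\delta W),\\
\delta\omega=-\delta\psi-([p,W],\delta W).
\end{gather*}
Modulo the image of $D$, the term $\delta\sigma\,D\chi_n$ equals
$\chi_nD\delta\sigma$. The gradients of $H_{c,n}$ are therefore
\begin{equation}\label{grad}
H_\Phi=\chi_n,\qquad H_\psi=-\xi_n,\qquad H_W=R_n^\perp-\xi_n[p,W].
\end{equation}
On the other hand, (\ref{comp}) and (\ref{chi}) give
$\Phi_t=-\partial\xi_{n+1}$ and $\psi_t=\Db D\chi_{n+1}=\partial\chi_{n+1}$.
This proves (\ref{ham}).

The corresponding bracket of even functionals is
\[
\{F,H\}=\int dx\,D\big(F_\Phi\partial H_\psi+F_\psi\partial H_\Phi
+(q,[F_W,H_W])\big).
\]
It is skew and has constant coefficients, so it satisfies the Jacobi
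identity. By (\ref{var}), the time derivatives of the charges along any flow
are coefficients of $\int dx\,(R,\cL\tilde M)=0$. Hence the charges are
conserved and in involution. By (\ref{chi}), $D$ and $\Db$ map their
densities to total $x$-derivatives.
\end{proof}

\begin{proof}[Proof of (c)]
Suppose that $\sum_{n=1}^N\partial_{c_n,n}=0$ on $\cB$. We show that $c_N$ is
central in $\g$. The equation for $\Phi$ shows that the sum of the
corresponding $\xi_{n+1}$ is a constant $\xi$. The equation $U_t=\cL M$ then
reads
\[
\sum_n[\Lambda,R_{n+1}(c_n)]=\xi[\Lambda,U],
\]
where
\begin{equation}\label{U}
U=f+\Phi\Lambda+(D\varphi)q+(D\omega)e-\omega s+DW+[p,W].
\end{equation}
Count $x$-derivatives of the generators $\varphi,\omega,W,D\varphi,D\omega,DW$.
By homogeneity, the terms of $R_{n+1}$ with $n$ derivatives are linear in
$U$. The linear part of $\cL R=0$ gives
\[
[\Lambda,R_{n+1}]=(-\ad\Lambda)^{-n}[c,\partial^nU]
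+\text{terms with fewer derivatives}.
\]
Hence $[c_N,\partial^NU]=0$, so $c_N$ commutes with $e$ and with
$\fm\cap\fs^\perp$. It commutes with $[e,f]\in\g^0$, and therefore with $f$
by $sl(2)$ theory. It thus commutes with $r=[f,q]$, and so with all of $\fm$.
Finally, the identity $[\Lambda,X]=[q,[p,X]]+[p,[q,X]]$ shows that
$\g=\g^0+\fm+[p,\fm]$. So $c_N$ is central.
\end{proof}

Theorem 1 applies to $sl(m|n)$ and $psl(n|n)$ with $mn\ge2$, taking for
$\fs$ a diagonal block. The orthosymplectic and exceptional superalgebras
appear in the next section. In every case the first coefficients for
$c=\Lambda$ are
\begin{equation}\label{R12}
R_1=U',\qquad
R_2=-(\ad\Lambda)^{-1}\big(U'_x+[U^0,U']\big)
+\tfrac12\big[U',(\ad\Lambda)^{-1}U'\big]^0 .
\end{equation}
Since $\xi_3$ is the coefficient of $r$ in $\Db R_2+[A,R_2]$, these formulas
give the second flow in closed form.

\section{Unconstrained superfields}

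In general $W$ is constrained by (\ref{MC}). We now describe embeddings for
which the constraint can be solved. We call the eigenvalue of
$\frac12\ad[e,f]$ the grade, and write the action of $\fs$ on $\fs^\perp$ by
juxtaposition. Let $V$ be the subspace of $\fs^\perp$ of grade $\frac12$, and
put
\[
\mu=\ad\Lambda|_V=\tfrac12+B,\qquad \nu=-\ad\Lambda'|_V=\tfrac12-B .
\]
We call the embedding \emph{short} if $\fs^\perp$ has only the grades
$0,\pm\frac12$ and both $\mu$ and $\nu$ are invertible.

For a short embedding, $q,s,e$ annihilate $V$. Also $f$ maps $V$
isomorphically onto the part of $\fs^\perp$ of grade $-\frac12$, with inverse
$e$. The commutation relations give, for $v\in V$,
\begin{equation}\label{mod}
\begin{gathered}
qpv=\mu v,\qquad srv=-\nu v,\qquad qrv=spv=0,\\
qfv=-rv,\qquad prv=f\nu v,\qquad rpv=f\mu v .
\end{gathered}
\end{equation}
By the first line, the part of $\fs^\perp$ of grade $0$ is
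$pV\oplus rV\oplus\fk$, where $\fk$ is its subspace annihilated by $q$ and
$s$. Since $q,s,f$ generate $\fs$, this $\fk$ is the centralizer of $\fs$.
We obtain an orthogonal decomposition
\[
\g=\fs\oplus\fk\oplus\fp,\qquad \fp=V\oplus pV\oplus rV\oplus fV .
\]
As $\ad\Lambda$ is invertible on $\fp$, the space $\fz$ is spanned by
$\Lambda$ and the even centre of $\fk$. The formula $[v,v']=\la v,v'\ra e$
defines a nondegenerate super-skew form on $V$, and
\[
(fv,v')=\la v,v'\ra,\qquad \la\mu v,v'\ra=\la v,\nu v'\ra .
\]
By (\ref{mod}), $W=rh+w$, where $h$ and $w$ are $V$-valued, $h$ is even and
$w$ is odd.

\begin{theorem}
(a) For a short embedding, $\cB$ is the algebra of differential polynomials
in the unconstrained superfields $\varphi$ and $h$. The charges are
$H_{c,n}=\frac1n\int dX\,\xi_{n+1}$, and the flows are
\begin{equation}\label{ham2}
\varphi_t=\partial\,\frac{\delta H_{c,n+1}}{\delta\varphi},\qquad
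h_t=\frac{\delta H_{c,n+1}}{\delta h},
\end{equation}
where $\delta H=\int dX\big(\frac{\delta H}{\delta\varphi}\delta\varphi
+\la\frac{\delta H}{\delta h},\delta h\ra\big)$. Moreover
$\partial_{\Lambda,1}=\partial$.

\noindent
(b) The short embeddings into basic classical simple Lie superalgebras have
exactly the following data. Here $N_f\ge0$ is arbitrary, $N_b\ge0$ is even,
and $b=\frac{1-\alpha}{2(1+\alpha)}$.
\begin{center}
\begin{tabular}{llll}
$\g$ & $\fk$ & components of $h$ & eigenvalues of $\mu$\\ \hline
$osp(N_f+2|N_b+2)$ & $osp(N_f|N_b)$ & $N_f$ odd, $N_b$ even & $1/2$\\
$D(2,1;\alpha)$ & $so(2)$ & $2$ odd & $1/2\pm b$\\
$G(3)$ & $sl(2)$ & $2+1+2$ odd & $1/4,\ 1/2,\ 3/4$\\
$F(4)$ & $sl(3)$ & $3+3$ odd & $1/3,\ 2/3$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
(a) Since $[W,W]$ has no part of negative grade, (\ref{con}) gives
$\sigma=0$. The part of (\ref{MC}) of grade $0$ is
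$r(w-\Db h+\frac12[h,rh])=0$. Hence
\[
w=\Db h+\tfrac12[rh,h]^\perp .
\]
The free generators (\ref{free}) may thus be replaced by
$\varphi,\Db\varphi,h,\Db h$. This is the first assertion.

From $\sigma_t=0$ in (\ref{comp}) we get $\chi_n=-\Db\xi_n$. With
(\ref{chi}) this gives the formula for the charges. Let $fu_n$ be the
component of $R_n$ in $fV$. Compare the coefficients of $\Db\delta\varphi$
and $\Db\delta h$ in the two expressions for $\delta H_{c,n}$. By
(\ref{grad}) and (\ref{mod}),
\begin{equation}\label{y}
\frac{\delta H_{c,n}}{\delta\varphi}=-\xi_n,\qquad
\frac{\delta H_{c,n}}{\delta h}=y_n:=u_n-\xi_n\nu h .
\end{equation}
The first row of (\ref{ham}) is $\varphi_t=-\partial\xi_{n+1}$. The part of
grade $0$ of the last row is $rh_t=-qfy_{n+1}=ry_{n+1}$. This proves
(\ref{ham2}).

Equation (\ref{MC}) implies $A_x=\nb(\lambda\Lambda+U)$. By (\ref{U}) and
(\ref{R12}), $U=R_1+G(\varphi)$ for $c=\Lambda$. So
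$A_x-\partial_{\Lambda,1}A=\nb G(\varphi+\xi_2)$. The $r$ component of this
equation gives $\varphi+\xi_2=0$. Hence $\partial_{\Lambda,1}=\partial$ and
\begin{equation}\label{seed}
\xi_2=-\varphi,\qquad y_2=h_x\qquad(c=\Lambda).
\end{equation}

(b) A Cartan subalgebra containing $\Lambda,\Lambda'$ lies in
$\mathbb C\Lambda+\mathbb C\Lambda'+\fk$. Therefore $q$ and $s$ are root
vectors, for odd isotropic roots $\beta_1,\beta_2$ whose sum $\beta$ is a
root. A root $\vartheta$ has grade $(\vartheta,\beta)/(\beta,\beta)$, and
$\vartheta(\Lambda)=(\vartheta,\beta_1)/(\beta_2,\beta_1)$. Shortness means
that no root of $\fs^\perp$ has grade above $\frac12$, and that none of grade
$\frac12$ is orthogonal to $\beta_1$ or $\beta_2$. We inspect the root systems
\cite{FSS}, up to their symmetries.

For $psl(2|2)$ we would have $\dim V=2$, which is impossible since
$\dim\fs^\perp=6$. In the other algebras of type $sl$ we have
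$\beta_1=\varepsilon_i-\varepsilon_k$ and
$\beta_2=\varepsilon_k-\varepsilon_j$, in terms of three orthogonal weights of
the defining representation. A fourth weight gives the forbidden root
$\varepsilon_i-\varepsilon_l$. Only $\fs=osp(2|2)$ itself remains.

In type $osp$ the same argument excludes pairs of this form, except in
$osp(4|2)=D(2,1;1)$ and in $osp(2|4)$. In the latter a long root has grade
$1$. The only other pair is $\beta_{1,2}=\delta_1\pm\varepsilon_1$. It gives
the block $osp(2|2)$ and the first row of the table.

For $D(2,1;\alpha)$ take orthogonal $\varepsilon_i$ with squares
$-1-\alpha,\,1,\,\alpha$. After a permutation, which may change $\alpha$, we
have $\beta_{1,2}=\varepsilon_1\pm(\varepsilon_2+\varepsilon_3)$. The roots of
$V$ are $\varepsilon_1\pm(\varepsilon_2-\varepsilon_3)$.

For $G(3)$ take $(\varepsilon_i,\varepsilon_j)=3\delta_{ij}-1$ and
$(\delta,\delta)=-2$. If $\beta$ is a short root of $G_2$, grade $\frac32$
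occurs. If it is long, then $\beta_1=\delta+\varepsilon_1$,
$\beta_2=-\delta-\varepsilon_2$, and $\varepsilon_1-\varepsilon_3$ is forbidden.
There remains $\beta_{1,2}=\delta\pm\varepsilon_1$. The roots of $V$ are then
$\delta$, $\delta\pm\varepsilon_2$ and $\delta\pm\varepsilon_3$.

For $F(4)$ take orthonormal $\varepsilon_i$ and $(\delta,\delta)=-3$. If
$\beta=\varepsilon_1$, then $\varepsilon_1+\varepsilon_2$ has grade $1$. If
$\beta=\varepsilon_1+\varepsilon_2$, then $\varepsilon_1+\varepsilon_3$ is
forbidden. There remains
$\beta_{1,2}=\frac12(\delta\pm(\varepsilon_1+\varepsilon_2+\varepsilon_3))$. The
roots of $V$ are the other six roots
$\frac12(\delta\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3)$.

In each surviving case $\beta_1-\beta_2$ is not a root, so the root vectors
of $\pm\beta_1,\pm\beta_2$ generate $sl(2|1)$. The formula for
$\vartheta(\Lambda)$ gives the last column. The roots orthogonal to both
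$\beta_1$ and $\beta_2$ give $\fk$.
\end{proof}

\section{The recursion relation}

In the first two rows of the table we have $[\fp,\fp]\subset\fs\oplus\fk$.
For $osp$ this is clear from the block form. For $D(2,1;\alpha)$ it holds
because a generator $K$ of $\fk$ has the eigenvalues $\pm1$ on $\fp$. We
choose its sign so that $B=bK$ on $V$. In both cases
\[
A=r+rh+\varphi q+\Db h+\omega e,\qquad \omega=-\Db\varphi-\la\nu h,\Db h\ra .
\]
Define the symmetric product $v\circ v'\in\fk$ by
$(k,v\circ v')=\la kv,v'\ra$ for all $k\in\fk$.

Let $M_0$ be the value at $\lambda=0$ of the matrix $M$ of the flow
$\partial_{c,n}$. In this section $\xi,u,y$ stand for $\xi_n,u_n,y_n$. The
equation $\nabla M_0=0$ and the relation $\chi_n=-\Db\xi$ give
\begin{align*}
M_0={}&\xi f+(D\xi)r+(\Db\xi)p+l\Lambda+(D\Db\xi)\Lambda'+(Dl)q+\zeta s
-(D\zeta)e\\
&+fu-r\nu^{-1}Du+pz+Dz+\kappa .
\end{align*}
Here $l,\zeta$ are scalars, $z$ is $V$-valued, and $\kappa$ is $\fk$-valued
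with $D\kappa=0$.

Insert this into $A_t=\Db M_0+[A,M_0]$. Brackets of two elements of $\fp$ are
found from (\ref{mod}) and the invariance of the form. The components along
$r$, $fV$, $\Lambda'$ and $\fk$ are
\begin{align*}
0&=\Db D\xi+l-\la\nu h,u\ra-\varphi\xi,\\
0&=\Db u+\mu z-(\Db\xi)\nu h-\xi\Db h,\\
0&=\Db\xi_x-\zeta-\omega\xi+\la\nu h,\mu z\ra-\la u,\mu\Db h\ra,\\
0&=\Db\kappa+h\circ\mu z-\Db h\circ u .
\end{align*}
The components along $q$ and $rV$ are
\begin{align*}
\varphi_t&=\Db Dl+D\zeta-\la\nu h,Dz\ra+\varphi D\Db\xi-\la Du,\Db h\ra
+\omega D\xi,\\
h_t&=\nu^{-1}\Db Du+Dz+(l+D\Db\xi)\nu h-\kappa h-\varphi u+D\xi\,\Db h .
\end{align*}
With $u=y+\xi\nu h$, the first four equations give
\begin{gather*}
l=\varphi\xi-\Db D\xi+\la\nu h,y\ra,\qquad z=\xi\Db h-\mu^{-1}\Db y,\qquad
\Db\kappa=\Db(h\circ y),\\
\zeta=\Db\xi_x+\xi\Db\varphi+\xi\la\nu h,\Db h\ra+\la\Db y,h\ra
-\Db\la y,\mu h\ra .
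\end{gather*}
We substitute these into the last two equations and use (\ref{ham2}). The
result is the recursion relation
\begin{equation}\label{rec}
\begin{aligned}
-\partial\xi_{n+1}=\varphi_t={}&\Delta\xi_x+(\varphi\xi)_x+D\xi\,\Db\varphi
+\Db\xi\,D\varphi\\
&-\la Dy,\Db h\ra-\la\Db y,Dh\ra-\tfrac12\la y,h\ra_x-\Delta\la y,Bh\ra,\\
y_{n+1}=h_t={}&(\nu^{-1}\Db D-\mu^{-1}D\Db-\varphi)y+\la\nu h,y\ra\nu h
-\kappa h\\
&+\xi h_x+\tfrac12\xi_xh+D\xi\,\Db h+\Db\xi\,Dh-(\Delta\xi)Bh,\\
\kappa_x={}&D\Db(h\circ y).
\end{aligned}
\end{equation}
By Theorem 1, both integrations can be carried out in $\cB$ at every step.
For $c=\Lambda$ their constants are fixed as follows. At $h=0$ the series $R$
lies in $\fs$, so $\kappa=0$. At $\varphi=h=0$ we have $T=f/\lambda$ and
$R=\Lambda+f/\lambda$, so $\xi_n=0$ there for $n\ge2$.

It remains to compute the product $\circ$. For even $V$-valued arguments put
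\[
E(v,v')v''=\la v,v''\ra v'+\la v',v''\ra v .
\]
In both families $\fk=osp(V)$, with a multiple of the supertrace form. Hence
$v\circ v'=-2\gamma E(v,v')$ for a constant $\gamma$. Set $b=0$ in the first
family. In the second, the two components give $\la Kv,v'\ra K=E(v,v')$.
By invariance of the form,
\[
[v,fv']=\la v',\nu v\ra\Lambda-\la v',\mu v\ra\Lambda'-v\circ v' ,
\]
and this acts on $V$ as $\frac12\la v',v\ra+2(b^2+\gamma)E(v,v')$. The Jacobi
identity $[[v,fv],v']-[[v',fv],v]=\la v,v'\ra v$ now reads
$6(b^2+\gamma)-\frac12=1$. Thus
\[
\gamma=\tfrac14-b^2=\mu\nu .
\]
(If $\dim V\le1$, then $E=0$ and we may take this value too.) We also have
$\la\nu h,y\ra\nu h=\gamma\la h,y\ra h=\frac12(h\circ y)h$. In the second
family this uses the fact that each component of $h$ has square zero.

Now insert (\ref{seed}) into (\ref{rec}). Then $\kappa=\frac12D\Db(h\circ h)$,
and the second flow is
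\begin{equation}\label{t2}
\begin{aligned}
\varphi_{t_2}={}&-\Big(\Delta\varphi+\varphi^2+\tfrac12\la h_x,h\ra
+\la Dh,\Db h\ra-\tfrac12\Delta\la Bh,h\ra\Big)_x,\\
h_{t_2}={}&\gamma^{-1}\big(Bh_{xx}-\tfrac12\Delta h_x\big)-2\varphi h_x
-\tfrac12\varphi_xh-D\varphi\,\Db h-\Db\varphi\,Dh\\
&+(\Delta\varphi)Bh-\tfrac14\big(\Delta(h\circ h)\big)h .
\end{aligned}
\end{equation}
Integration of the gradients (\ref{y}) gives the first three charges:
\begin{align*}
H_{\Lambda,1}={}&-\int dX\,\varphi,\qquad
H_{\Lambda,2}=\frac12\int dX\,\big(\varphi^2+\la h_x,h\ra\big),\\
H_{\Lambda,3}={}&-\int dX\,\Big(\tfrac12\varphi\Delta\varphi+\tfrac13\varphi^3
+\tfrac1{4\gamma}\la\Delta h_x-2Bh_{xx},h\ra
+\tfrac1{16}\big(h\circ h,\Delta(h\circ h)\big)\\
&\qquad\qquad+\varphi\big(\tfrac12\la h_x,h\ra+\la Dh,\Db h\ra
-\tfrac12\Delta\la Bh,h\ra\big)\Big).
\end{align*}

For $G(3)$ and $F(4)$ the bracket $[\fp,\fp]$ also has a component in $\fp$,
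and the full second flow is given by (\ref{R12}). For $c=\Lambda$ this
component contributes only terms at least quadratic in $h$. So for every
short embedding the linear part of the second flow is
\[
\varphi_t=-\Delta\varphi_x,\qquad h_t=(\nu^{-1}\Db D-\mu^{-1}D\Db)h_x .
\]
Its dispersion coefficients are $\pm1$ and the eigenvalues of $\pm\mu^{-1}$.
They are preserved by invertible changes of the fields which fix the zero
solution. By the table, no such change turns the systems of $G(3)$, $F(4)$,
or $D(2,1;\alpha)$ with $b\ne0$ into a member of the orthosymplectic series.

\section{Reduction}

We first complete the proof of Theorem 1. Let $W=0$ and $c=\Lambda$. Then
$U$, $T$ and $R$ take values in $\fs$, and (\ref{comp}) gives $W_t=0$. The
remaining flows are those of $\g=\fs$, so (\ref{rec}) applies with $h=0$.
For $\varphi=-2i\phi$ it reads $\partial\xi_{n+1}=iP_2\xi_n$. Together with
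(\ref{seed}) this is (\ref{a4}), which proves part (d).

Next let $h$ have two components $g_1,g_2$. Normalize the form on even
vectors by
\[
\la v,v'\ra=8(v_2v_1'\pm v_1v_2'),
\]
with the upper sign for superfermions and the lower for superbosons. Put
$\varphi=-2i\phi$ and $t=-2it_2$.

For $b=0$ the algebras are $osp(4|2)$ and $osp(2|4)$, and the operators
(\ref{Lpop}) can be read off from (\ref{rec}). To see this, add to $V$ an
orthogonal even plane in which $h$ has no component. Take $\xi=0$ and
$y=\Psi v_0$, with $v_0$ in this plane. The right side of the second equation
in (\ref{rec}) becomes
\[
2i\Big(D_1D_2\Psi+\phi\Psi
+\tfrac18\la h,\partial^{-1}D_1D_2(h\Psi)\ra\Big)v_0=2i(L_\pm\Psi)v_0 .
\]

In the superbosonic case, (\ref{t2}) is the system (18--20) of \cite{P}, once
three misprints there are corrected. In the notation of that paper, (18)
lacks an overall $x$-derivative, the coefficient $-4$ of $(D_1D_2h)gh$ in (19)
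should be $-2$, and $D_2\phi D_2h$ in (20) should be $D_2\phi D_2g$.

In the superfermionic case we may keep $b$ arbitrary. Take
$K=\operatorname{diag}(1,-1)$ and put $\tau=2ib$, so that $4\gamma=1+\tau^2$.
Then (\ref{t2}) becomes
\begin{equation}\label{def}
\begin{aligned}
\phi_t={}&\Big(-\tfrac12D_1D_2\phi-\phi^2+g_{1x}g_2-g_1g_{2x}
-\sum_jD_jg_1\,D_jg_2+\tau D_1D_2(g_1g_2)\Big)_x,\\
g_{kt}={}&-\frac{D_1D_2g_{kx}\mp\tau g_{kxx}}{1+\tau^2}-2\phi g_{kx}
-\tfrac12\phi_xg_k-\tfrac12\sum_jD_j\phi\,D_jg_k\\
&\pm g_k\,D_1D_2\Big((1+\tau^2)g_1g_2-\tfrac\tau2\phi\Big),
\end{aligned}
\end{equation}
with the upper signs for $k=1$ and the lower for $k=2$. At $\tau=0$ this is
the system (21--23) of \cite{P}. Its further reduction $g_1=g_2$ is the member
$osp(3|2)$ of the orthosymplectic series. By Theorems 1 and 2, the system
(\ref{def}) belongs to a commuting Hamiltonian hierarchy for every
$\tau\ne\pm i$.

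For this system $\fz$ is spanned by $\Lambda$ and $K$. Theorem 1 therefore
gives a second infinite series of local flows and charges, independent of
the first. For $c=K$, relation (\ref{rec}) with $n=0$ has $\xi=y=0$ and
$\kappa=K$, so $y_1=-Kh$. Since $R_1=[T_1,K]$ lies in $\fp$, the next step has
$\xi=\kappa=0$. Its cubic term vanishes, because $h$ has only two odd
components. Thus
\[
y_2=\gamma^{-1}\big(\tfrac12K\Delta h-bh_x\big)+\varphi Kh .
\]
The charges $H_{K,n}$ vanish at $h=0$, so these gradients determine the first
two of them:
\[
H_{K,1}=-8\int dX\,g_1g_2,\qquad
H_{K,2}=-16i\int dX\,\Big(\frac{g_1D_1D_2g_2+\tau g_1g_{2x}}{1+\tau^2}
+\phi g_1g_2\Big).
\]
This series is present already at $\tau=0$. The superfermionic system of
\cite{P} thus has two independent conserved charges of every positive
integer weight, and all of them are in involution.

\end{document}
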